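\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\cE{\mathcal{E}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Eigenvalues of Aharonov--Bohm operators\\ under arbitrary interior collisions of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the variation of the eigenvalues of an Aharonov--Bohm operator whose
poles collide at an interior point. The number of poles, their circulations, their
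paths and the multiplicity of the limit eigenvalue are arbitrary. The main term is
an explicit Hermitian form, and the remainder is uniform in the configuration.
For collisions along rays, the eigenvalues are the roots of a polynomial whose
coefficients are convergent series. For a simple eigenvalue and two opposite poles
of half-integer circulation, we find a non-zero leading term in every domain and
for every direction.
\end{abstract}

\section{Introduction and main results}

This paper deals with the rate at which the eigenvalues of an Aharonov--Bohm operator
converge when its poles coalesce. We begin with two poles, where the answer for
simple eigenvalues is a short list of cases, and then state the general results from
which the list is derived. Throughout, $\Omega\subset\RR^2=\CC$ is a bounded,
connected open set containing $0$, with Dirichlet conditions on $\partial\Omega$.
We write $z=re^{i\theta}$ and $B_r=\{|z|<r\}$.

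\subsection{Two colliding poles}

Let $\lambda=\lambda_N$ be a simple eigenvalue of the Dirichlet Laplacian in
$\Omega$, with real $L^2$-normalized eigenfunction $u$. For some integer $k\ge0$,
$\beta\ne0$ and $\alpha\in[0,\pi)$,
\begin{equation}\label{eq:local}
u(re^{i\theta})=\beta r^k\sin(\alpha-k\theta)+O(r^{k+1}),
\end{equation}
with a first term that is not identically zero. Let $\lambda_N^\eps$ be the $N$-th
eigenvalue of the Aharonov--Bohm operator with two poles of half-integer circulation
at $\pm\eps$. Set
\[
A_{j,k}=\frac1\pi\int_0^{2\pi}\cos^kt\,\cos(jt)\,dt,\qquad
C_k=\sum_{j=1}^kjA_{j,k}^2,\qquad
\omega_k=2^{-k}\binom{k}{\lfloor k/2\rfloor}.
\]
Abatangelo, Felli, Hillairet and L\'ena \cite[Theorem 1.16]{AFHL} treated domains
symmetric about the real axis, assuming $\alpha\neq0$. They showed that
$\lambda_N^\eps-\lambda$ is equivalent to $2\pi u^2(0)/|\log\eps|$ if $k=0$, and to
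$\pi C_k\beta^2\sin^2\alpha\,\eps^{2k}$ if $k\ge1$. In the latter case their
hypotheses force $\alpha=\pi/2$. The symmetric case with $\alpha=0$ is in
\cite{AFL20}. Symmetry was removed for $k=0$ in \cite{AFL17}, and for
$\alpha\in\{0,\pi/2\}$ by Felli, Noris, Ognibene and Siclari \cite{FNOS}.
Our first result covers all directions.

\begin{thm}\label{t:two}
With no assumption of symmetry and no restriction on $\alpha$, as $\eps\to0^+$,
\[
\lambda_N^\eps-\lambda=(1+o(1))\cdot
\begin{cases}
2\pi u^2(0)\,|\log\eps|^{-1},&\text{if }k=0,\\[3pt]
-\pi C_k\beta^2\cos(2\alpha)\,\eps^{2k},&\text{if }k\ge1,\ \cos2\alpha\ne0,\\[3pt]
\pi\omega_k^2\beta^2\,\eps^{2k}|\log\eps|^{-1},&\text{if $k\ge2$ is even},\ \cos2\alpha=0,\\[3pt]
-\pi\lambda\,\omega_k^2\beta^2\,\eps^{2k+2}|\log\eps|,&\text{if $k$ is odd},\ \cos2\alpha=0.
\end{cases}
\]
\end{thm}

Thus the angular factor in a general domain is $-\cos2\alpha$ rather than
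$\sin^2\alpha$. Where it vanishes, two further rates appear.

\subsection{Any number of poles with any circulations}

Let $a=(a_1,\dots,a_n)$ be distinct points, $n\ge1$. Circulations matter only modulo
$1$, and poles of integer circulation can be discarded. We may therefore take
\[
A_a=-\sum_{j=1}^n\rho_j\nabla\arg(z-a_j),\qquad 0<\rho_j<1,\qquad
\rho:=\sum_{j=1}^n\rho_j\in(0,n).
\]
Let $H_a$ be the Friedrichs extension of $(i\nabla+A_a)^2$ from
$C_c^\infty(\Omega\setminus\{a_1,\dots,a_n\})$, with eigenvalues
$\lambda_1(a)\le\lambda_2(a)\le\cdots$. The limit operator $H_0$ has the potential
$-\rho\nabla\arg z$. It is gauge equivalent to the Dirichlet Laplacian if $\rho\in\ZZ$.

The closest earlier results concern simple eigenvalues, poles $a=\eps b$ moving on
rays, and $\rho\notin\ZZ$. They say that the variation is
$c\,\eps^{2\sigma}+o(\eps^{2\sigma})$, where $\sigma$ is the vanishing order of the
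eigenfunction. This is proved in \cite{FNOS} for an odd number of half-integer poles,
and by Felli, Noris and Siclari \cite{FNS} for general circulations. The constant $c$
is given there by a minimization problem, and is shown to be non-zero for special
configurations with half-integer total circulation. That blow-up method does not
reach $\rho\in\ZZ$; see the discussions in \cite{FNOS,FRS}. For a single half-integer
pole see \cite{AF16}, and \cite{AF24} for double eigenvalues. An abstract framework
for such perturbation problems is developed in \cite{BORS}.

To state our results, put $\Phi(z)=\prod_j(z-a_j)^{\rho_j}$. Multiplication by
$\Phi/|\Phi|$ turns $H_a$ into $-\Delta$ acting on \emph{$a$-twisted functions}, that
is, products of $\Phi$ and a single-valued function. We always work in this gauge,
with $\Phi=z^\rho$ for $H_0$. Outside a disk centered at $0$ and containing the poles,
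we fix $\Phi=z^\rho\prod_j(1-a_j/z)^{\rho_j}$, with principal branches in the product.
There twisted functions are series in $e^{is\theta}$, $s\in I:=\rho+\ZZ$, whatever
$a$ is.

Consider a finite sum $P=\sum_{s\in I}c_sr^{|s|}e^{is\theta}$. By Lemma
\ref{l:profile}, there is a unique $a$-twisted function $v_P$ on $\CC$, harmonic off
the poles and of locally finite energy, such that $v_P-P$ is bounded at infinity.
For large $r$ we write
\begin{equation}\label{eq:Q}
v_P=P+\sum_{s\in I}d_s(P)\,r^{-|s|}e^{is\theta},\qquad\text{and we set}\qquad
Q_a(P)=-4\pi\sum_{s\in I}|s|\,d_s(P)\,\overline{c_s}.
\end{equation}
If $\rho\in\ZZ$, there is also a unique such function $g$ with $g-\log r$ bounded at
infinity, and $g=\log(r/\kappa(a))+o(1)$ for a number $\kappa(a)>0$. The
\emph{energy} of a configuration $a\subset B_1$ is the Hermitian form
\[
\cE_a(P)=\begin{cases}Q_a(P),&\text{if }\rho\notin\ZZ,\\[2pt]
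Q_a(P)+2\pi|d_0(P)|^2/|\log\kappa(a)|,&\text{if }\rho\in\ZZ.\end{cases}
\]
We use the same letter for a Hermitian form and for its polarization.

Let $\lambda=\lambda_N=\dots=\lambda_{N+m-1}$ be an eigenvalue of $H_0$ of
multiplicity $m$, with eigenspace $E$. Near $0$, each $u\in E\setminus\{0\}$ has an
expansion
\begin{equation}\label{eq:bessel}
u=\sum_{s\in I}c_sr^{|s|}f_{|s|}(\lambda r^2)e^{is\theta},\qquad
f_\sigma(t)=\sum_{l\ge0}\frac{(-t/4)^l}{l!\,(\sigma+1)\cdots(\sigma+l)}.
\end{equation}
Its \emph{order} is $\sigma=\min\{|s|:c_s\ne0\}$, and its \emph{principal part} is
$\sum_{|s|=\sigma}c_sr^\sigma e^{is\theta}$. Fix an orthonormal basis $u_1,\dots,u_m$
of $E$, with orders $\sigma_i$ and principal parts $P_i$. Let $w=\diag(w_i)$, where
\[
w_i=\begin{cases}\eps^{\sigma_i},&\sigma_i>0,\\|\log\eps|^{-1/2},&\sigma_i=0,\end{cases}
\qquad\text{and let}\qquad
\eta=\begin{cases}|\log\eps|^{-1},&\rho\in\ZZ,\\ \eps,&\rho\in\frac12+\ZZ,\\
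\eps^{\operatorname{dist}(2\rho,\ZZ)},&2\rho\notin\ZZ.\end{cases}
\]
We write $e_j(\cdot)$ for the $j$-th smallest eigenvalue of a Hermitian matrix.

\begin{thm}\label{t:main}
There are $C,\eps_0>0$, depending only on $\Omega$, $\rho$ and $u_1,\dots,u_m$, with
the following property. For every $\eps<\eps_0$, every configuration
$a\subset B_\eps$ and $1\le j\le m$, the matrix
$\mathbf E_a=(\cE_a(P_i,P_l))_{i,l}$ satisfies
\[
e_j(\mathbf E_a-C\eta w^2)\le\lambda_{N-1+j}(a)-\lambda\le e_j(\mathbf E_a+C\eta w^2).
\]
In particular, if $m=1$, then $|\lambda_N(a)-\lambda-\cE_a(P_1)|\le C\eta w_1^2$.
\end{thm}

The poles need not move on rays, and their mutual distances need not be comparable.

The energy can be computed without solving any differential equation. Write
$P=c_0+F+\overline G$, where $F$ and $G$ are sums of positive powers of $z$, and
$c_0=0$ if $\rho\notin\ZZ$. For polynomials $f,q$ set
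\[
(f,q)=\lim_{r\to\infty}\int_{B_r}\frac{f\,\overline q}{|\Phi|^2}\,dx,\qquad
\ell_F(f)=\frac1{2\pi i}\oint\frac{Ff}{\Phi}\,dz,
\]
where the contour is a large circle. The limit exists in all the cases used below.
Let $\cP$ be the space of polynomials of degree less than $\rho-1$, so that
$\cP=\{0\}$ if $\rho\le1$. These are the polynomials with $f/\Phi\in L^2(\CC)$.
Choose an orthonormal basis $(p_i)$ of $\cP$. Let $q_0$ be the polynomial part of the
Laurent series of $G'\Phi$ at infinity, and let $q_G=q_0-\sum_i(q_0,p_i)p_i$.
A tilde marks the same objects for the circulations $1-\rho_j$.

\begin{thm}\label{t:explicit}
We have
\begin{equation}\label{eq:explicit}
Q_a(P)=4\pi^2\sum_i|\ell_F(p_i)|^2+4\pi^2\sum_i|\tilde\ell_G(\tilde p_i)|^2
+8\pi\re\ell_F(q_G).
\end{equation}
If $\rho\in\ZZ$ and $q=q_G+\pi\sum_i\overline{\ell_F(p_i)}\,p_i$, then
\[
d_0(P)=\frac1\pi(z^{\rho-1},q)-\ell_F(z^{\rho-1})-c_0,\qquad
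\log\kappa(a)=-\frac{\mathfrak m+\tilde{\mathfrak m}}{4\pi},
\]
where $\mathfrak m$ is the minimum of
$\lim_{r\to\infty}\big(\int_{B_r}|f/\Phi|^2dx-2\pi\log r\big)$ over monic polynomials
$f$ of degree $\rho-1$.
\end{thm}

We now turn to collisions along rays, $a=\eps b$ with $b$ fixed. Define polynomials
$h_l$ by $\prod_j(1-b_jy)^{-\rho_j}=\sum_{l}h_l(b)y^l$, with $h_l=0$ for $l<0$.

\begin{cor}\label{c:simple}
Let $\lambda$ be simple, with an eigenfunction of order $\sigma>0$ and principal part
$P=F+\overline G$. Then
$\lambda_N(\eps b)-\lambda=\eps^{2\sigma}(Q_b(P)+O(\eta))$, and the following hold.
\begin{enumerate}[\rm(i)]
\item If $G=0$, then $Q_b(P)\ge0$. Equality holds if and only if $h_l(b)=0$ for all
integers $l$ with $\sigma-\rho<l<\sigma$. In particular, if $\sigma<\rho$, then
$Q_b(P)>0$ for every $b$. The same holds for $F=0$, with each $\rho_j$ replaced by
$1-\rho_j$.
\item If $G=0$ and $\rho\le1$, or if $F=0$ and $\rho\ge n-1$, then $Q_b(P)=0$ for all
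$b$. In every other case, $Q_b(P)\ne0$ for almost every $b\in\CC^n$.
\end{enumerate}
\end{cor}

If $2\rho\notin\ZZ$, then $F=0$ or $G=0$, so (i) decides exactly when the coefficient
of \cite{FNS} vanishes. If $2\rho\in\ZZ$, the eigenfunction can be taken real, so the
exceptions in (ii) do not occur.

For multiple eigenvalues we use the order decomposition of \cite{ALM}. Taking
successive orthogonal complements in the filtration of $E$ by order, we choose the
basis so that $\sigma_1\le\dots\le\sigma_m$ and principal parts of equal order are
linearly independent. Divide the matrix
\[
\cQ=\big(Q_b(P_i,P_l)+2\pi P_i(0)\overline{P_l(0)}\big)_{i,l}
\]
into blocks according to the order. The diagonal blocks have size at most $2$.

\begin{cor}\label{c:multiple}
Assume that the leading principal block minors of $\cQ$ are non-zero. Let $S_l$ be the
Schur complement of the first $l-1$ blocks in the first $l$ blocks, and let $w_{(l)}$
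be the value of $w_i$ on the $l$-th block. Then the $m$ variations
$\lambda_{N-1+j}(\eps b)-\lambda$ are the numbers $\zeta\,w_{(l)}^2(1+o(1))$, where
$l$ runs over the blocks and $\zeta\neq0$ over the eigenvalues of $S_l$.

For two half-integer poles $b=(e^{i\vartheta},-e^{i\vartheta})$, the assumption holds
for all but finitely many $\vartheta\in[0,2\pi)$.
\end{cor}

The last theorem needs no non-degeneracy assumption. If $\rho$ has fractional part
$\nu\ne0$, let $\xi(\eps)=(\eps^{2\nu},\eps,\eps^{2-2\nu})$. If $\rho\in\ZZ$, let
$\xi(\eps)=(\eps,|\log\eps|^{-1},\eps^2|\log\eps|)$.

\begin{thm}\label{t:series}
Fix any configuration $b$. For small $\eps>0$, the coefficients of the polynomial
$\prod_{j=1}^m(x-\lambda_{N-1+j}(\eps b))$ are convergent power series in $\xi(\eps)$.
For each $j$, either $\lambda_{N-1+j}(\eps b)=\lambda$ for all small $\eps$, or
\[
\lambda_{N-1+j}(\eps b)-\lambda=c\,\eps^p|\log\eps|^q(1+o(1))
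\]
for some $c\ne0$ and $p,q\in\RR$, with $q=0$ if $\rho\notin\ZZ$.
\end{thm}

In particular, a simple eigenvalue is itself such a series. If $\rho\in\frac12+\ZZ$,
it is analytic in $\eps$ up to the collision.

\begin{rem}
In the degenerate cases of the two corollaries, Theorem \ref{t:series} gives the form
of the leading term, but we have no general formula for $c,p,q$. We carry the
computation further in the setting of Theorem \ref{t:two}, and for $\rho<\frac12$ in
Proposition \ref{p:weak}.
\end{rem}

Our method is to transfer the whole effect of the poles to a fixed circle by
Dirichlet-to-Neumann operators, and then to take a Schur complement. Both tools are
classical. The space $\cP$ is that of the Aharonov--Casher zero modes \cite{AC}, and
its scalar product appears in the theory of hypergeometric periods \cite{DM}. The
linear algebra behind Corollary \ref{c:multiple} is the indefinite version of an
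argument in the corrigendum to \cite{ALM}. Relatives of Theorem \ref{t:series} are the
series for $u$-capacities in \cite{ABLM} and the low energy resolvent expansions in
\cite{CDY}.

\section{The energy of a configuration of poles}

In this section we construct the form $\cE_a$ and compute it. The definitions give
\begin{equation}\label{eq:scaling}
Q_{\eps b}(P)=Q_b(P(\eps\,\cdot)),\qquad
d_s^{\eps b}(P)=\eps^{|s|}d_s^b(P(\eps\,\cdot)),\qquad \kappa(\eps b)=\eps\kappa(b),
\end{equation}
so we may assume $b\subset B_1$ whenever convenient.

\subsection{Dirichlet-to-Neumann operators}

By the Hardy inequality of \cite{LW}, a twisted function of finite energy satisfies
$v/|z-a_j|\in L^2$ near $a_j$. It can thus be approximated by functions vanishing near
$a_j$. Hence finite energy is the only condition that the form domain imposes at the
poles. We also recall the diamagnetic inequality $|\nabla|v||\le|\nabla v|$.

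Let $X$ be the space of $\varphi=\sum_{s\in I}\varphi_se^{is\theta}$ with
$\|\varphi\|^2=\sum(1+|s|)|\varphi_s|^2<\infty$. Let $X'$, with norm $\|\cdot\|_*$, be
its dual for the pairing $\langle\varphi,\psi\rangle=2\pi\sum\varphi_s\overline{\psi_s}$.
We write $S[\varphi]=\langle S\varphi,\varphi\rangle$, and we identify $P$ with its
trace on $\partial B_1$. Let $D=\diag(|s|)$, and let $\Pi$ be the projection on the
mode $s=0$, so that $\Pi=0$ if $\rho\notin\ZZ$.

For $b\subset B_1$ and $t\in[-1,1]$, define a Hermitian operator $L_b(t):X\to X'$ by
\[
L_b(t)[\varphi]=\min\Big\{\int_{B_1}(|\nabla v|^2-t|v|^2)\,dx:\
v\text{ is $b$-twisted},\ v=\varphi\text{ on }\partial B_1\Big\}.
\]
Let $L_0(t)$ be the same operator for $\Phi=z^\rho$. We set $L=L_b(0)\ge0$ and $T=D+L$.

\begin{lem}\label{l:dtn}
The operator $T:X\to X'$ is invertible. The map $t\mapsto L_b(t)$ extends
holomorphically to $|t|<5$. For $t\in[-1,1]$ and an absolute constant $C$,
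\[
|L_b(t)[\varphi]-L[\varphi]|\le C|t|\,(L[\varphi]+\langle\varphi,\varphi\rangle).
\]
\end{lem}

\begin{proof}
Let $h$ be the twisted harmonic extension of $\varphi$. Since $T+\Pi$ is coercive, $T$
is Fredholm of index $0$. If $T\varphi=0$, then $\nabla h=0$, and $h=0$ because the
monodromy around $b_1$ is not trivial.

Let $H$ be the Dirichlet Laplacian on $b$-twisted functions in $B_1$. The diamagnetic
inequality gives $H\ge\lambda_1(B_1)>5$. Minimizing over $v-h$, we get
\[
L_b(t)[\varphi]=L[\varphi]-t\|h\|_{L^2}^2-t^2((H-t)^{-1}h,h)_{L^2}.
\]
Friedrichs' inequality for $|h|$ gives
$\|h\|_{L^2}^2\le C(L[\varphi]+\langle\varphi,\varphi\rangle)$, and the remaining
claims follow.
\end{proof}

\begin{lem}\label{l:profile}
Let $b\subset B_1$. The functions $v_P$ and, if $\rho\in\ZZ$, $g$ exist and are unique,
and $0<\kappa(b)<1$. The maps $d=\sum d_se^{is\theta}$ and $Q_b$ extend continuously to
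$X$ by
\begin{equation}\label{eq:d}
d(\varphi)=2T^{-1}D\varphi-\varphi,\qquad
Q_b(\varphi,\psi)=-2\langle Dd(\varphi),\psi\rangle,
\end{equation}
and $Q_b$ is Hermitian. Moreover, for $0<\eps<1$, let $\tau=|\log\eps|^{-1}$ and
\[
Z^\tau=2D+\tau\Pi,\qquad K^\tau=Z^\tau-Z^\tau(T+\tau\Pi)^{-1}Z^\tau.
\]
Then $K^\tau[P(\eps\,\cdot)]=\cE_{\eps b}(P)$.
\end{lem}

\begin{proof}
The series in \eqref{eq:Q} has trace $\psi=P+d$ on $\partial B_1$ and radial derivative
$2DP-D\psi$. It matches the harmonic extension of $\psi$ to $B_1$ exactly when
$T\psi=2DP$. This gives existence, uniqueness and \eqref{eq:d}. In particular, $Q_b$ is
the form of the Hermitian operator $2D-4DT^{-1}D$. In the same way, the trace of $g$ is
$T^{-1}1$. Its mean value $l=-\log\kappa(b)$ satisfies $2\pi l=T^{-1}[1]>0$.

For $\rho\notin\ZZ$, the last claim now follows from \eqref{eq:scaling}. Let
$\rho\in\ZZ$. We have
\[
K^\tau[\varphi]=\min_{\psi\in X}\big\{Z^\tau[\psi-\varphi]+(L-D)[\psi]\big\}.
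\]
With $\tau$ replaced by $0$, the minimum is $Q_b(\varphi)$, attained at $\varphi+d$.
Writing $\psi=\varphi+d+\zeta$, we obtain
\[
K^\tau[\varphi]=Q_b(\varphi)+\min_\zeta\big\{T[\zeta]+2\pi\tau|d_0+\zeta_0|^2\big\}.
\]
By the Cauchy--Schwarz inequality, $T[\zeta]\ge2\pi|\zeta_0|^2/l$, with equality for
multiples of $T^{-1}1$. The last minimum is therefore $2\pi|d_0|^2/(l+1/\tau)$. Since
$l+1/\tau=|\log\kappa(\eps b)|$, we conclude by \eqref{eq:scaling}.
\end{proof}

\subsection{Explicit computation}

\begin{proof}[Proof of Theorem \ref{t:explicit}]
Let $v=v_P$. By separation of variables and finiteness of the energy, near $a_j$ we have
$v=(z-a_j)^{\rho_j}\phi_1+\overline{(z-a_j)^{1-\rho_j}\phi_2}$ with $\phi_1,\phi_2$
holomorphic. Hence the single-valued function $q:=\Phi\,\partial_z\overline v$ is
entire. At infinity,
\begin{equation}\label{eq:q}
q/\Phi=G'-\sum_{s>0}s\,\overline{d_s}\,z^{-s-1}.
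\end{equation}
So $q$ is a polynomial. Since $q_0/\Phi-G'=O(r^{-1-\rho})$, the function
$(q-q_0)/\Phi$ is square integrable, that is, $q-q_0\in\cP$.

Let $f$ be a polynomial of degree at most $\rho-1$. At infinity
$f/\Phi=\sum_{s\in I,\,s\ge0}\hat f_sz^{-s-1}$, and the term $s=0$ is absent if
$f\in\cP$. The function $vf/\Phi$ is single-valued, and it is $O(|z-a_j|^{-\rho_j})$
near $a_j$. Small circles around the poles therefore contribute nothing in Stokes'
formula, which gives, for large $r$,
\[
\int_{B_r}\frac{f\overline q}{|\Phi|^2}\,dx
=\frac1{2i}\oint_{|z|=r}\frac{vf}{\Phi}\,dz
=\pi\sum_{s\ge0}\hat f_s(c_s+d_sr^{-2s}).
\]
Letting $r\to\infty$, we find
\begin{equation}\label{eq:stokes}
(f,q)=\pi\ell_F(f)+\pi\hat f_0\,(c_0+d_0).
\end{equation}
Taking $f=p_i$ shows that $(q_0,p_i)$ exists and that
$q=q_G+\pi\sum_i\overline{\ell_F(p_i)}\,p_i$. If $\rho\in\ZZ$, taking $f=z^{\rho-1}$
gives the formula for $d_0$.

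Let $F_1$ be a finite sum of powers $z^s$ with $0<s\in I$. The product $F_1G'$ is a
polynomial, so \eqref{eq:Q} and \eqref{eq:q} give
$Q_a(P,F_1)=4\pi\overline{\ell_{F_1}(q)}$. Applying this to $F$ and to $\overline G$ in
place of $P$, we get
\[
Q_a(F)=4\pi^2\sum_i|\ell_F(p_i)|^2,\qquad Q_a(\overline G,F)=4\pi\overline{\ell_F(q_G)}.
\]
Complex conjugation changes each $\rho_j$ into $1-\rho_j$, so
$Q_a(\overline G)=\tilde Q_a(G)$. When $\rho\in\ZZ$ we have $v_1=0$, so constants lie in
the kernel of $Q_a$. This proves \eqref{eq:explicit}.

Finally, let $\rho\in\ZZ$ and apply the same argument to $g$. Then
$f_*=2\Phi\,\partial_z\overline g$ is a monic polynomial of degree $\rho-1$, and
Stokes' formula shows that it is orthogonal to $\cP$. It thus attains $\mathfrak m$, and
\[
4\int_{B_r}|\partial_{\bar z}g|^2dx=2\pi\log r+\mathfrak m+o(1).
\]
By conjugation, the same holds for $\partial_zg$ and $\tilde{\mathfrak m}$. On the other
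hand, $|\nabla g|^2=2|\partial_zg|^2+2|\partial_{\bar z}g|^2$, and Green's formula gives
$\int_{B_r}|\nabla g|^2dx=2\pi\log(r/\kappa)+o(1)$. Comparing the two expressions
completes the proof.
\end{proof}

\begin{prop}\label{p:sign}
Statements {\rm(i)} and {\rm(ii)} of Corollary \ref{c:simple} hold for every
$P=F+\overline G\ne0$ with $F=cz^\sigma$, $G=c'z^\sigma$ and $\sigma>0$.
\end{prop}

\begin{proof}
If $c\ne0$, then $\ell_F(z^i)=c\,h_{\sigma-\rho+i+1}(b)$. As $z^i$ runs over the
monomials of $\cP$, the index runs over the integers in $(\sigma-\rho,\sigma)$. Since
$h_0=1$, formula \eqref{eq:explicit} and conjugation give (i) and the first part of (ii).

Suppose that $c\ne0$ and $\rho>1$. The interval then contains some integer $l\ge0$, and
$h_l$ is a non-zero polynomial. Rotating the plane, we see that
\[
Q_{e^{i\vartheta}b}(P)=Q_b(F)+Q_b(\overline G)
+2\re\big(e^{2i\sigma\vartheta}Q_b(F,\overline G)\big).
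\]
If $h_l(b)\ne0$, the constant term is positive, so there are only finitely many zeros
$\vartheta\in[0,2\pi)$. By Fubini's theorem, $Q_b(P)\ne0$ for almost every $b$. The case
$c'\ne0$, $n-\rho>1$ is symmetric.

There remains the case $cc'\ne0$, $n-1\le\rho\le1$. Both $\sigma$ and $-\sigma$ are then
in $I$, so $(n,\rho)$ is $(1,\frac12)$ or $(2,1)$, and $\sigma\ge\rho$. Here
$Q_b(P)=8\pi\sigma\re(cc'J(b))$ for a polynomial $J$ which is homogeneous of degree
$2\sigma$. It suffices to show that $J\not\equiv0$. Take $b_1=1$, and $b_2=0$ if $n=2$.
Then $J(b)$ is the coefficient of $y^{2\sigma}$ in $V(y)(1-y)^{-\rho_1}$, where $V$ is
the Taylor polynomial of $(1-y)^{\rho_1}$ of degree $\sigma+\rho-1<2\sigma$. Now
$V(y)=(1-y)^{\rho_1}+\sum_{l\ge\sigma+\rho}t_ly^l$ with all $t_l>0$, and
$(1-y)^{-\rho_1}$ has positive Taylor coefficients. Hence $J(b)>0$.
\end{proof}

\subsection{Two poles of half-integer circulation}

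For two poles it is quicker to use elliptic coordinates, as in \cite{AFHL,FNOS}.

\begin{lem}\label{l:two}
Let $a=(z_0+h,z_0-h)$ and $\rho_1=\rho_2=\frac12$. Let $P=F+\overline F$, where $F$ is a
polynomial and $F(z_0+h\cos t)=\frac12A_0+\sum_{j\ge1}A_j\cos jt$. Then
\[
Q_a(P)=4\pi\re\sum_{j\ge1}jA_j^2,\qquad d_0=-\re A_0,\qquad
|d_{\pm1}|=\tfrac12|hA_1|,\qquad\kappa(a)=\tfrac12|h|.
\]
\end{lem}

\begin{proof}
Write $z=z_0+\frac h2(y+y^{-1})$, with $y\sim2z/h$ at infinity. Continuation around
either pole exchanges $y$ and $y^{-1}$. So $y^j-y^{-j}$ and $\log|y|$ are twisted
harmonic functions, and they have locally finite energy. By uniqueness, $g=\log|y|$ and
\[
v_F=\frac12\sum_{j\ge1}A_j(y^j-y^{-j})=F-\frac{A_0}2-\sum_{j\ge1}A_jy^{-j},\qquad
v_P=v_F+\overline{v_F}.
\]
This gives $\kappa$, $d_0$ and $d_{\pm1}$. Since $P$ is real,
\[
\sum_{s<0}|s|d_s\overline{c_s}=\frac1{2\pi i}\oint(v_F-F)\,dF=-\frac12\sum_{j\ge1}jA_j^2,
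\]
and the sum over $s>0$ is the complex conjugate of this.
\end{proof}

\section{Asymptotic expansion of the eigenvalues}

Fix $R>0$ with $\overline{B_R}\subset\Omega$ and $(\lambda+1)R^2\le1$. Fix
$\delta\in(0,1)$ such that $\lambda$ is the only eigenvalue of $H_0$ in
$[\lambda-\delta,\lambda+\delta]$, and let $\mu$ vary in this interval. We write
$a=\eps b$ with $b\subset B_1$, and we set $t=\mu\eps^2$, $\tau=|\log\eps|^{-1}$ and
$\gamma v=v(R\,\cdot)|_{\partial B_1}\in X$. Until the end of the proof of Theorem
\ref{t:main}, all constants are independent of $b$.

\subsection{Reduction to a fixed circle}

For $\chi\in X$, let $\Lambda_a[\chi]$ be the minimum of
$\int_{B_R}(|\nabla v|^2-\mu|v|^2)\,dx$ over $a$-twisted $v$ with $\gamma v=\chi$. It is
attained because $\mu<\lambda_1(B_R)$. Define $\Lambda_0$ in the same way for
$\Phi=z^\rho$, and set $W=\Lambda_a-\Lambda_0$.

Let $\mathcal A(\psi,\chi)$ be the minimum of the same integral over the annulus
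$B_R\setminus B_\eps$, with data $\psi$ on the inner circle and $\chi$ on the outer one.
By scaling,
\begin{equation}\label{eq:glue}
\Lambda_a[\chi]=\min_\psi\big\{\mathcal A(\psi,\chi)+L_b(t)[\psi]\big\},\qquad
\Lambda_0[\chi]=\min_\psi\big\{\mathcal A(\psi,\chi)+L_0(t)[\psi]\big\}.
\end{equation}
Denote by $B\chi$ the minimizer of the second problem, and let
$Z[\psi]=\mathcal A(\psi,0)+L_0(t)[\psi]$. The operators $B$ and $Z$ are diagonal and do
not depend on $b$. They are computed in Appendix \ref{a:radial}. We set
\[
U=Z+L_b(t)-L_0(t),\qquad D_\tau=D+\tau\Pi,\qquad\|\varphi\|_\eps^2=D_\tau[\varphi].
\]

\begin{lem}\label{l:W}
For small $\eps$, the operator $U$ is coercive, and $W=BKB$ with $K=Z-ZU^{-1}Z$. Moreover,
\begin{gather}
|\langle(K-K^\tau)\varphi,\psi\rangle|\le C\eta\|\varphi\|_\eps\|\psi\|_\eps,\qquad
|\langle K\varphi,\psi\rangle|\le C\|\varphi\|_\eps\|\psi\|_\eps,\label{eq:K}\\
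\|W\chi\|_*^2\le C\eta\|B\chi\|_\eps^2\le C'\eta^2\|\chi\|^2.\label{eq:W}
\end{gather}
\end{lem}

\begin{proof}
By Lemma \ref{l:radial}, the following hold entry by entry:
\[
|Z-Z^\tau|+|L_0(t)-D|+\eps^2\le C\eta D_\tau,\qquad B^2D_\tau\le C\eta(1+D).
\]
Let $U^\tau=T+\tau\Pi=D_\tau+L$. With Lemma \ref{l:dtn}, we obtain
$(1-C\eta)U^\tau\le U\le(1+C\eta)U^\tau$ as forms. Hence $U$ is coercive and
\[
\pm\big(U^{-1}-(U^\tau)^{-1}\big)\le C\eta(U^\tau)^{-1}\le C\eta D_\tau^{-1}.
\]
So, for the norm $\|\cdot\|_\eps$ and its dual, $Z$ and $U^{-1}$ are uniformly bounded,
and they differ from $Z^\tau$ and $(U^\tau)^{-1}$ by $O(\eta)$. This proves \eqref{eq:K}.

Expanding around the minimizer $B\chi$ gives
$\mathcal A(\psi,\chi)+L_0(t)[\psi]=\Lambda_0[\chi]+Z[\psi-B\chi]$. By \eqref{eq:glue},
\[
W[\chi]=\min_\psi\big\{Z[\psi-B\chi]+(U-Z)[\psi]\big\}=K[B\chi].
\]
Now \eqref{eq:W} follows from \eqref{eq:K} and the bound
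$\|B\chi\|_\eps^2\le C\eta\|\chi\|^2$.
\end{proof}

\subsection{Reduction to the eigenspace}

Let $\cR(\mu)=\gamma\,(H_0-\mu)^{-1}|_{E^\perp}\,\gamma^*:X'\to X$ be the trace of the
reduced resolvent. It is holomorphic near $[\lambda-\delta,\lambda+\delta]$. For small
$\eps$, we define a Hermitian form on $E$ by
\[
M_\mu(u,u')=\langle W(1+\cR(\mu)W)^{-1}\gamma u,\gamma u'\rangle,
\]
and identify it with its matrix in the basis $(u_i)$. By Lemma \ref{l:W},
$M_\mu=O(\eta)$ and
\begin{equation}\label{eq:M}
M_\mu(u,u')=\langle KB\gamma u,B\gamma u'\rangle
+O\big(\|W\gamma u\|_*\|W\gamma u'\|_*\big).
\end{equation}

\begin{prop}\label{p:reduction}
Let $\eps$ be small, $1\le j\le m$ and $\mu=\lambda_{N-1+j}(a)$. Then
$|\mu-\lambda|<\delta$ and $\mu-\lambda=e_j(M_\mu)$. The multiplicity of $\mu$ is
$\dim\ker(\lambda-\mu+M_\mu)$.
\end{prop}

\begin{proof}
For any $\mu\in[\lambda-\delta,\lambda+\delta]$, let $\mathfrak q_a$ and $\mathfrak q_0$
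be the forms of $H_a-\mu$ and $H_0-\mu$. Each element of the domain of $\mathfrak q_a$
is the sum of a function vanishing outside $B_R$ and of a function solving
$-\Delta v=\mu v$ in $B_R$. This splitting is $\mathfrak q_a$-orthogonal, and
$\mathfrak q_a$ is coercive on the first summand. So $\mathfrak q_a$ has the same Morse
index and nullity as the form
\[
\int_{\Omega\setminus B_R}(|\nabla v|^2-\mu|v|^2)\,dx+\Lambda_a[\gamma v]
\]
on the space of restrictions to $\Omega\setminus B_R$, which does not depend on $a$. The
same splitting reduces $\mathfrak q_0+W[\gamma\,\cdot]$ to this same form.

On $E^\perp$, the form $\mathfrak q_0$ is boundedly invertible and has index $N-1$. By
\eqref{eq:W}, this remains true after adding $W[\gamma\,\cdot]$. The Schur complement of
this block is $\lambda-\mu+M_\mu$. Therefore the nullity of $\mathfrak q_a$ is as stated,
and
\[
\#\{l:\lambda_l(a)<\mu\}=N-1+\#\{l:e_l(M_\mu)<\mu-\lambda\},
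\]
with the same identity for non-strict inequalities. Taking $\mu=\lambda\pm\delta$ shows
that the eigenvalues in the interval are exactly $\lambda_N(a),\dots,\lambda_{N+m-1}(a)$.
At $\mu=\lambda_{N-1+j}(a)$, the two identities give $e_j(M_\mu)\ge\mu-\lambda$ and
$e_j(M_\mu)\le\mu-\lambda$.
\end{proof}

\subsection{Proofs of Theorem \ref{t:main} and of its corollaries}

Let $u\in E$ be as in \eqref{eq:bessel} and let $\varphi=B\gamma u$. By \eqref{eq:B},
for each fixed $\sigma'\ge0$,
\begin{equation}\label{eq:phi}
\varphi_s=c_s\eps^{|s|}\big(1+O(\eps^2+|\mu-\lambda|)\big),\qquad
\Big\|\sum_{|s|\ge\sigma'}\varphi_se^{is\theta}\Big\|=O(\eps^{\sigma'}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\mu=\lambda_{N-1+j}(a)$. Proposition \ref{p:reduction} gives $\mu-\lambda=O(\eta)$.
If $s,s'\in I$ and $|s'|>|s|$, then $\eps^{|s'|-|s|}\le\eta$. Hence \eqref{eq:phi} yields
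\[
\|B\gamma u_i-P_i(\eps\,\cdot)\|_\eps\le C\eta w_i,\qquad
\|P_i(\eps\,\cdot)\|_\eps\le Cw_i,
\]
where for $\sigma_i=0$ we use $\eps\le C\tau^{3/2}$. By \eqref{eq:M} and Lemmas \ref{l:W}
and \ref{l:profile},
\[
|M_\mu(u_i,u_l)-\cE_a(P_i,P_l)|\le C\eta w_iw_l .
\]
Thus $\pm(M_\mu-\mathbf E_a)\le Cm\eta w^2$ as Hermitian matrices. We conclude by
Proposition \ref{p:reduction} and the min-max principle.
\end{proof}

From now on $b$ is fixed, and constants may depend on it. Corollary \ref{c:simple}
follows from Theorem \ref{t:main}, \eqref{eq:scaling} and Proposition \ref{p:sign}.

\begin{proof}[Proof of Corollary \ref{c:multiple}]
By \eqref{eq:scaling}, and since $d_0(1)=-1$ and $Q_b(1,\cdot)=0$ when $\rho\in\ZZ$, both
matrices $\mathbf E_{\eps b}\pm C\eta w^2$ have the form $w(\cQ+o(1))w$. Block Gaussian
elimination gives $\cQ+o(1)=V\diag(S_l+o(1))V^*$. Here $V$ is bounded and block lower
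triangular, with identity blocks on the diagonal. Since $w_{(l+1)}/w_{(l)}\to0$, the
matrix $V_1=wVw^{-1}$ tends to the identity, and
\[
w(\cQ+o(1))w=V_1\diag\big(w_{(l)}^2(S_l+o(1))\big)V_1^*.
\]
By the min-max principle, congruence by $V_1$ multiplies each eigenvalue by $1+o(1)$. As
the $S_l$ are invertible, the first claim follows from Theorem \ref{t:main}.

Now let $b=(h,-h)$ with $|h|=1$ and $\rho_1=\rho_2=\frac12$. We may take the $u_i$ real,
and then $\cQ$ is real. A block of order $0$ is positive and decoupled from the others,
so we discard it. Let $\Gamma_{kl}=\sum_{j\ge1}jA_{j,k}A_{j,l}$ for $k,l\ge1$. All
principal minors of $\Gamma$ are positive, since $A_{k,k}\ne0$ and $A_{j,k}=0$ for $j>k$.
By Lemma \ref{l:two}, the complex \emph{bilinear} extension of $Q_b$ from real harmonic
polynomials is
\[
(z^k,z^l)\mapsto2\pi h^{k+l}\Gamma_{kl},\qquad
(\bar z^k,\bar z^l)\mapsto2\pi h^{-k-l}\Gamma_{kl},\qquad(z^k,\bar z^l)\mapsto0.
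\]
Consider a leading block minor. Let $O_1$ and $O_2$ be the sets of orders that occur in
it once and twice. Up to a non-zero constant, the minor is the Gram determinant of the
vectors $z^k,\bar z^k$ $(k\in O_2)$ and $c_kz^k+\bar c_k\bar z^k$ $(k\in O_1)$, where
$c_k\neq0$. This is a Laurent polynomial in $h$. After division by
$\prod_{k\in O_1}c_k^2h^{2k}$, it tends as $h\to\infty$ to
\[
\det(2\pi\Gamma|_{O_1\cup O_2})\,\det(2\pi\Gamma|_{O_2})\ne0.
\]
It therefore has finitely many zeros on the unit circle.
\end{proof}

\subsection{Proof of Theorem \ref{t:series}}

The statement is unchanged if $\eps$ is multiplied by a constant, so we take
$b\subset B_1$. Let $y=(\eps^\nu,\eps^{1-\nu})$ if $\rho\notin\ZZ$, and $y=\xi(\eps)$ if
$\rho\in\ZZ$. By Lemmas \ref{l:dtn} and \ref{l:radial}, the operators $B$, $Z$ and $U$
extend holomorphically in $(\mu,y)$ to a neighborhood of $(\lambda,0)$. At $y=0$ we have
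$U=T$, which is invertible, and $ZB=0$. So $W$ and $M_\mu$ are holomorphic in $(\mu,y)$
and vanish at $y=0$.

By the Weierstrass preparation theorem, $\det(\mu-\lambda-M_\mu)$ is a non-vanishing
function times a monic polynomial of degree $m$ in $\mu-\lambda$, whose coefficients are
holomorphic in $y$. By Proposition \ref{p:reduction}, each of the eigenvalues
$\lambda_{N-1+j}(\eps b)$ is a zero of the determinant, of order at least its
multiplicity. The multiplicities add up to $m$, so the polynomial is
$\prod_j(\mu-\lambda_{N-1+j}(\eps b))$.

If $\rho\notin\ZZ$, then $B$ is odd in $y$, while $Z$ and $U$ are even. So $M_\mu$ is even,
and by uniqueness so are the coefficients of the polynomial. They are thus power series
in $(y_1^2,y_1y_2,y_2^2)=\xi(\eps)$. The last assertion of the theorem follows from Lemma
\ref{l:roots}.\qed

\subsection{Second order terms and proof of Theorem \ref{t:two}}

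\begin{lem}\label{l:second}
Let $\lambda$ be simple, with normalized eigenfunction $u$, and fix $b\subset B_1$. Set
$\mu=\lambda_N(\eps b)$, $\varphi=B\gamma u$, $d=d(\varphi)$ and $Y=Z-2D$. Then
\begin{equation}\label{eq:second}
\mu-\lambda=Q_b(\varphi)+Y[d]+O\big(\|Yd\|_*^2+\|BDd\|_*^2+\eps^2\|\varphi\|^2\big).
\end{equation}
If $\rho\in\ZZ$, this becomes
\begin{equation}\label{eq:secondZ}
\mu-\lambda=Q_b(\varphi)+2\pi\tau(1+O(\tau))|d_0|^2
-2\pi\mu\eps^2|\log\eps|\,(|d_1|^2+|d_{-1}|^2)+O(\eps^2\|\varphi\|^2).
\end{equation}
\end{lem}

\begin{proof}
As operators from $X$ to $X'$, $Y=O(\eta)$ and $U=T+Y+O(\eps^2)$. Hence
$K=K_1+O(\eps^2)$, where $K_1=Z-Z(T+Y)^{-1}Z$. By \eqref{eq:d},
$(T+Y)(\varphi+d)=Z\varphi+Yd$. With $\zeta=(T+Y)^{-1}Yd$, this gives
\[
(T+Y)^{-1}Z\varphi=\varphi+d-\zeta,\qquad K_1\varphi=-2Dd-Yd+Z\zeta.
\]
The first identity implies
$\langle Z\zeta,\varphi\rangle=\langle Yd,\varphi+d-\zeta\rangle$. The second then gives
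\[
K_1[\varphi]=Q_b(\varphi)+Y[d]-\langle Yd,\zeta\rangle,\qquad
\|W\gamma u\|_*\le C\big(\|BDd\|_*+\|Yd\|_*+\eps^2\|\varphi\|\big).
\]
Now \eqref{eq:second} follows from \eqref{eq:M} and Proposition \ref{p:reduction}. If
$\rho\in\ZZ$, then $BD=O(\eps)$, and Lemma \ref{l:radial}(ii) gives \eqref{eq:secondZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Here $\rho=1$. If $k=0$, then $P=u(0)$, $Q_a(P)=0$, $d_0=-u(0)$ and $\kappa(a)=\eps/2$,
so Theorem \ref{t:main} gives the claim.

Let $k\ge1$. By \eqref{eq:local}, the principal part is $P=2\re(cz^k)$ with
$c=\frac i2\beta e^{-i\alpha}$. Note that $A_{j,k}=0$ unless $j\equiv k\pmod 2$.
Moreover, $A_{0,k}=2\omega_k$ for even $k$, and $A_{1,k}=2\omega_k$ for odd $k$. For the
poles $\pm1$, Lemma \ref{l:two} gives
\[
Q(P)=4\pi C_k\re c^2=-\pi C_k\beta^2\cos2\alpha,
\]
\[
d_0(P)=-\omega_k\beta\sin\alpha\quad(k\text{ even}),\qquad
d_0(P)=0,\quad|d_{\pm1}(P)|=\tfrac12\omega_k|\beta|\quad(k\text{ odd}).
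\]
We apply \eqref{eq:secondZ} with $b=(\frac12,-\frac12)$ and with $\eps'=2\eps$ in place
of $\eps$. Theorem \ref{t:main} shows that $\mu-\lambda=O(\eps^2)$. So \eqref{eq:phi}
gives
\[
\varphi=\eps'^{\,k}P+\eps'^{\,k+1}P^+ +O(\eps^{k+2})\quad\text{in }X,
\]
where $P^+$ is a real harmonic polynomial, homogeneous of degree $k+1$. By Lemma
\ref{l:two} and the parity of the $A_{j,k}$, we have $\re Q_b(P,P^+)=0$. Using
\eqref{eq:scaling}, we obtain
\[
Q_b(\varphi)=\eps^{2k}Q(P)+O(\eps^{2k+2}),\qquad
d_s(\varphi)=2^{-|s|}\eps^kd_s(P)+O(\eps^{k+1}).
\]
Substitution in \eqref{eq:secondZ} yields, for every $\alpha$,
\[
\lambda_N^\eps-\lambda=-\pi C_k\beta^2\cos(2\alpha)\,\eps^{2k}+
\begin{cases}
\dfrac{2\pi\omega_k^2\beta^2\sin^2\alpha\;\eps^{2k}}{|\log\eps|}
+O\Big(\dfrac{\eps^{2k}}{|\log\eps|^{2}}\Big),&k\text{ even},\\[10pt]
-\pi\lambda\,\omega_k^2\beta^2\eps^{2k+2}|\log\eps|+O(\eps^{2k+2}),&k\text{ odd}.
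\end{cases}
\]
Since $\sin^2\alpha=\frac12$ when $\cos2\alpha=0$, the theorem follows.
\end{proof}

Lemma \ref{l:second} also applies to the exceptional case of Corollary
\ref{c:simple}(ii) in which the eigenfunction has the least possible order. Up to
conjugation, this is the case $\sigma=\rho<\frac12$.

\begin{prop}\label{p:weak}
Let $\rho<\frac12$, and let $\lambda$ be simple, with normalized eigenfunction
\eqref{eq:bessel}. Then
\[
\lambda_N(\eps b)-\lambda
=8\pi(1-\rho)\re\Big(c_\rho\,\overline{c_{\rho-1}}\sum_j\rho_jb_j\Big)\eps
+O(\eps^{2-2\rho}).
\]
\end{prop}

\begin{proof}
We may assume $b\subset B_1$. Let the subscripts $\pm$ denote the parts with $\pm s>0$.
By \eqref{eq:phi}, $\varphi_+=O(\eps^\rho)$ and $\varphi_-=O(\eps^{1-\rho})$. Since
$\cP=\{0\}$, the form $Q_b$ vanishes on the closed span of the positive modes. By
\eqref{eq:d}, $d(\varphi_+)$ therefore has only negative modes. So
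$d_+=O(\eps^{1-\rho})$ and $d_-=O(\eps^\rho)$.

By Lemma \ref{l:radial}, $Y$ and $B^2$ are $O(\eps^{2\rho})$ on positive modes and
$O(\eps^{2-2\rho})$ on negative ones. Thus \eqref{eq:second} gives
\[
\mu-\lambda=Q_b(\varphi)+O(\eps^2)=2\re Q_b(\varphi_+,\varphi_-)+O(\eps^{2-2\rho}).
\]
In particular, $\mu-\lambda=O(\eps)$. By \eqref{eq:phi}, we then have
$\varphi_+=\eps^\rho(F+O(\eps))$ and $\varphi_-=\eps^{1-\rho}(\overline G+O(\eps))$, with
$F=c_\rho z^\rho$ and $G=\overline{c_{\rho-1}}z^{1-\rho}$. Finally,
$q_G=(1-\rho)\overline{c_{\rho-1}}$ and $\ell_F(1)=c_\rho\sum_j\rho_jb_j$, and we conclude
by \eqref{eq:explicit}.
\end{proof}

\appendix

\section{Radial solutions}\label{a:radial}

We collect here the properties of the diagonal operators $B$, $Z$ and $L_0(t)$. Put
$x=\eps/R$, $t=\mu\eps^2$ and $t_R=\mu R^2$, so that $|t_R|\le1$. For $\sigma\ge0$, we
have $|f_\sigma-1|\le e^{1/4}-1<\frac12$ on the closed unit disk. The finite energy
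solution of $-\Delta v=\mu v$ in the mode $s$ is $J_\sigma(r)e^{is\theta}$, where
$\sigma=|s|$ and $J_\sigma(r):=r^\sigma f_\sigma(\mu r^2)$. Hence, uniformly in $s$,
\begin{equation}\label{eq:B}
B_s=x^\sigma\frac{f_\sigma(t)}{f_\sigma(t_R)},\qquad
L_0(t)_s=\sigma+\frac{2tf_\sigma'(t)}{f_\sigma(t)}=\sigma+O(\eps^2).
\end{equation}

\begin{lem}\label{l:radial}
The following hold, with estimates uniform in $s$ and $\mu$.
\begin{enumerate}[\rm(i)]
\item If $\rho\notin\ZZ$, then $Z_s=2|s|\big(1+O(\eps^{2\min(1,|s|)})\big)$.
\item If $\rho\in\ZZ$, then $Z_0=\tau+O(\tau^2)$,
$Z_{\pm1}=2-\mu\eps^2|\log\eps|+O(\eps^2)$, and $Z_s=2|s|(1+O(\eps^2))$ for $|s|\ge2$.
\item Let $y=(\eps^\nu,\eps^{1-\nu})$ if $\rho\notin\ZZ$, and $y=\xi(\eps)$ if
$\rho\in\ZZ$. Then $B:X\to X$ and $Z,L_0(t):X\to X'$ extend holomorphically in $(\mu,y)$
near $(\lambda,0)$. At $y=0$ we have $Z=2D$, $L_0=D$ and $DB=0$. If $\rho\notin\ZZ$, then
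$B$ is odd in $y$, while $Z$ and $L_0$ are even.
\end{enumerate}
\end{lem}

\begin{proof}
By the series for Bessel functions \cite[9.1.10--11]{AS}, a second radial solution is
\[
N_\sigma(r)=r^{-\sigma}\big(g_\sigma(\mu r^2)
+k_\sigma(\mu r^2)^\sigma f_\sigma(\mu r^2)\log(r/R)\big).
\]
Here $g_\sigma$ is entire, with $g_\sigma(0)=1$ for $\sigma>0$. For $\sigma\notin\ZZ$ we
have $k_\sigma=0$ and $g_\sigma=f_{-\sigma}$. For integers we have $k_0=1$ and
$k_\sigma=-2/(4^\sigma\sigma!(\sigma-1)!)$ if $\sigma\geq1$. The same series show that the
$g_{|s|}$, $s\in I$, are uniformly bounded on compact sets. For $\sigma\notin\ZZ$ this
uses $|(1-\sigma)\cdots(l-\sigma)|\ge\nu(1-\nu)$. Letting $r\to0$, we see that the constant
$r(J_\sigma'N_\sigma-J_\sigma N_\sigma')$ equals $2\sigma$ if $\sigma>0$, and $-1$ if
$\sigma=0$.

The solution $V=N_\sigma-J_\sigma N_\sigma(R)/J_\sigma(R)$ vanishes at $R$, and
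$Z_s=\eps(J_\sigma'/J_\sigma-V'/V)(\eps)$. Thus $Z_s=2\sigma/\Theta_\sigma$ for $s\ne0$,
and $Z_0=-1/\Theta_0$, where
\[
\Theta_\sigma=J_\sigma(\eps)V(\eps)=f_\sigma(t)g_\sigma(t)
+f_\sigma(t)^2\Big(k_\sigma t^\sigma\log x
-x^{2\sigma}\frac{g_\sigma(t_R)}{f_\sigma(t_R)}\Big).
\]
Since $k_1=-\frac12$, this gives (i) and (ii).

If $\rho\notin\ZZ$, then $\eps=y_1y_2$, and each $\eps^\sigma$ is $y_1$ or $y_2$ times a
power of $y_1y_2$. If $\rho\in\ZZ$, then
$t^\sigma\log x=-\mu^\sigma y_1^{2\sigma-2}(y_3+y_1^2\log R)$ for $\sigma\ge1$. Also
$y_2\log x=-1-y_2\log R$, so $y_2\Theta_0$ is holomorphic and equals $-1$ at $y=0$. In both
cases, $B_s$, $Z_s/(1+|s|)$ and $L_0(t)_s/(1+|s|)$ are holomorphic and uniformly bounded
on a common neighborhood of $(\lambda,0)$. By Cauchy's estimates, the diagonal operators
are holomorphic in norm. Their values at $y=0$ and their parities can be read from the
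formulas.
\end{proof}

\section{Leading terms of roots}

\begin{lem}\label{l:roots}
Let $x_1(\eps)\le\dots\le x_m(\eps)$ be real, and assume that the coefficients of
$\prod_j(x-x_j(\eps))$ are convergent power series in $\xi(\eps)$. Then each $x_j$ either
vanishes for small $\eps$ or is equivalent to $c\,\eps^p|\log\eps|^q$, with $c\ne0$ and
with $q=0$ if $\rho\notin\ZZ$.
\end{lem}

\begin{proof}
We first check the same alternative for the coefficients. If $\rho\notin\ZZ$, a
coefficient is an absolutely convergent sum of powers of $\eps$ whose exponents form a
discrete set. After collecting equal powers, the first non-zero term dominates. If
$\rho\in\ZZ$, a coefficient can be rearranged as $\sum_{p\ge0}\eps^p\phi_p(\tau)$, with
each $\phi_p$ meromorphic near $0$. The terms of index greater than $p$ add up to
$O((\eps|\log\eps|^{1/2})^{p+1})$. So the first non-zero Laurent term of the first
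non-zero $\phi_p$ dominates.

After dividing by a power of $x$, we may assume that the constant coefficient is non-zero.
The monomials $\eps^p|\log\eps|^q$ (with $q=0$ if $\rho\notin\ZZ$) form a divisible group,
totally ordered by their size as $\eps\to0$. We can thus form the Newton polygon of the
polynomial. To an edge from index $i$ to index $i'$ corresponds a monomial $\mathfrak n$
with the following property. After the substitution $x=\mathfrak n\,x'$ and division by a
suitable monomial, the polynomial converges to one whose lowest and highest terms have
degrees $i$ and $i'$. By Hurwitz's theorem, $i'-i$ of the roots are equivalent to non-zero
constant multiples of $\mathfrak n$. Different edges give different monomials, so this
accounts for all the remaining roots. Any two of these equivalents either coincide or are
in a fixed order for small $\eps$, which gives the claim for the ordered roots.
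\end{proof}

\end{document}
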